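# Bernstein theorems for translating solitons beyond slope three

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete translating soliton of arbitrary codimension is known to be a plane if its slope satisfies $\sup v<3$, or if its slope is bounded and its 2-dilation is bounded by a constant less than $\sqrt2$. We show that $v\le 3+\varepsilon(n)$ suffices, and that only the two largest Jordan angles need to be counted in $v$. For bounded slope we raise $\sqrt2$ to $\sqrt3$, and to $2$ in codimension two. These results hold for all ancient graphical mean curvature flows. We also show that a complete translating surface of bounded slope is a plane in every codimension.

## 1. Introduction

A *translator* is a submanifold $M^n\subset\mathbb R^{n+m}$ with $H=V^\perp$ for a constant unit vector $V$. Submanifolds are connected and $n\ge2$.

Let $\theta_1\ge\dots\ge\theta_n\ge0$ be the Jordan angles between $T_pM$ and $\mathbb R^n\times\{0\}$. Put
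$$\lambda_i=\tan\theta_i,\qquad v=\prod_{i=1}^n\sec\theta_i .$$
For the graph of a map $u$, the $\lambda_i$ are the singular values of $Du$. The function $v$ is the *slope*, and $\lambda_1\lambda_2$ is the *2-dilation*.

### Known results

Xin [X] proved that a complete translator is a plane if
$$\sup v<\frac{2\cdot3^{2/3}}{1+3^{2/3}}\approx1.35 .$$
He allowed $\sup v<3$ when the second fundamental form has constant norm. Qiu [Q] improved the first constant.

The best general results I know are those of Qiu and Xin [QX, §4]. A complete translator is a plane in either of the following cases:

- $\sup v<3$;
- $\sup v<\infty$ and $\sup\lambda_1\lambda_2<\sqrt2$.

For general ancient flows they prove the first statement, and the second with $1$ in place of $\sqrt2$. Bounded slope alone suffices for translators of codimension one (Bao–Shi [BS]) or with flat normal bundle (Kunikawa [K]).

The same constants appear for entire minimal graphs. Jost, Xin and Yang [JXY1, JXY2] proved flatness for $v\le3$. Ding, Jost and Xin [DJX] treat $\sup\lambda_1\lambda_2<\sqrt2$, without a slope bound if $n\le7$, and a slightly weaker condition when the slope is bounded. They leave open whether $\sqrt2$ is sharp.

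Some restriction beyond bounded slope is necessary. The Lawson–Osserman cone [LO] has a smooth nonflat resolution which is an entire minimal graph $\mathbb R^4\to\mathbb R^3$ of bounded slope [DY]. Its product with a line is a translator.

### New results

The graph of $u(\cdot,t):\mathbb R^n\to\mathbb R^m$ moves by mean curvature when
$$u_t=g^{ij}u_{ij},\qquad g_{ij}=\delta_{ij}+\langle u_i,u_j\rangle. \tag{1}$$
An *ancient solution* is a smooth solution on $\mathbb R^n\times(-\infty,0]$. No curvature bound is assumed.

**Theorem 1.** *For every $n\ge2$ and $L>0$ there is $\varepsilon=\varepsilon(n,L)>0$ with the following property. Let $u$ be an ancient solution of (1), in any codimension, with $\lambda_1\le L$. Suppose that one of the following conditions holds at all points:*
$$\begin{aligned}
&\text{(I)}&& \sec\theta_1\sec\theta_2\le 3+\varepsilon;\\
&\text{(II)}&& \lambda_1\lambda_2\le\sqrt3+\varepsilon;\\
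&\text{(III)}&& \lambda_1(\lambda_2^2+\dots+\lambda_n^2)^{1/2}\le2+\varepsilon .
\end{aligned}$$
*Then $u$ is affine in $x$ and independent of $t$.*

**Corollary 2.** *There is $\varepsilon(n)>0$ such that a complete translator $M^n\subset\mathbb R^{n+m}$ is a plane under any one of the following hypotheses.*

1. *$\sec\theta_1\sec\theta_2\le3+\varepsilon(n)$. In particular, $v\le3+\varepsilon(n)$ suffices.*
2. *$v$ is bounded and $\lambda_1\lambda_2\le\sqrt3$.*
3. *$v$ is bounded and $\lambda_1^2(\lambda_2^2+\dots+\lambda_n^2)\le4$. In codimension two this reads $\lambda_1\lambda_2\le2$.*

*The same holds for complete minimal submanifolds and complete self-shrinkers.*

**Theorem 3.** *A complete translator $M^2\subset\mathbb R^{2+m}$ with bounded slope is a plane.*

Hypotheses 1 and 3 each contain the case $v\le3$, because
$$v\ge\sec\theta_1\sec\theta_2,\qquad v\ge1+\lambda_1(\lambda_2^2+\dots+\lambda_n^2)^{1/2}.$$
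Hypothesis 1 allows $v$ as large as $3^{n/2}$. Hypotheses 2 and 3 allow any finite bound on $v$. Thus Corollary 2 strictly improves both translator theorems of [QX]. For minimal graphs it improves the theorem of [JXY2] and, when the slope is bounded, the constant $\sqrt2$ of [DJX].

The number $\varepsilon$ comes from compactness and is not explicit. I do not claim that the constants are optimal.

### Method

The proofs in [X, Q, QX] use a function $\Phi$ of the tangent plane satisfying $(\Delta-\partial_t)\Phi\ge\delta|B|^2$, where $B$ is the second fundamental form. For $n\ge3$ and $m\ge2$, no such function exists on $\{v\le3\}$ (Remark 9). We use two new ingredients instead.

The first is a Liouville principle that accepts a degenerate inequality. It requires only that (1) agree with the heat equation in the degenerate directions. The second is a set of three functions of the singular values which replace $\log v$.

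Combining Huisken's monotonicity formula with rescaling follows [EH, W, Wh]. The grouping of terms in §3 follows [JXY1].

## 2. A Liouville principle

Let $\mathcal L=g^{ij}\partial_i\partial_j-\partial_t$. This is the operator $\Delta_{M_t}-\frac d{dt}$ of the flow, written in graph coordinates. From now on $\Delta$ denotes the Euclidean Laplacian, and $\Omega=\mathbb R^n\times(-\infty,0)$.

### 2.1. Blow-downs

Let $u$ be an ancient solution with $\lambda_1\le L$ and $u(0,0)=0$. Put $u_R(x,t)=R^{-1}u(Rx,R^2t)$.

Fix $(x,s)$, a unit vector $e$ and $r>0$. Since $0<g^{-1}\le I$, the maximum principle gives, for $t\ge s$,
$$\langle e,u(y,t)-u(x,s)\rangle\le\frac L{2r}\big(r^2+|y-x|^2+2n(t-s)\big).$$
The comparison is valid because the left side grows at most linearly in $y$. Hence $|u(x,t)-u(x,s)|\le L\sqrt{2n(t-s)}$. So the $u_R$ are locally uniformly bounded, and along a sequence $R\to\infty$ they converge locally uniformly on $\overline\Omega$ to a map $u_\infty$.

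Let $X=(x,u)$. For $t<0$ define
$$d\nu_t=(4\pi|t|)^{-n/2}e^{-|X|^2/4|t|}\,v\,dx,\qquad W=H+\frac{X^\perp}{2|t|}.$$
The mass $\Theta(t)$ of $\nu_t$ is at most $\sup v$. The densities of the corresponding measures $\nu^R_t$ for $u_R$ have a positive lower bound on each compact subset of $\Omega$, uniformly in $R$.

The vector $W$ is the normal projection of $(0,\omega)$, where
$$\omega=u_t+\frac{x\cdot Du-u}{2t}.$$
Therefore $|\omega|^2\le(1+L^2)|W|^2$.

Huisken's weighted monotonicity formula [H, EH], which holds in any codimension, states that for $t_1<t_2<0$
$$\int\varphi\,d\nu_{t_1}-\int\varphi\,d\nu_{t_2}=\int_{t_1}^{t_2}\!\!\int\big(\mathcal L\varphi+\varphi|W|^2\big)\,d\nu_t\,dt \tag{2}$$
for $C^2$ functions $\varphi$ with compact spatial support. It remains true if $\varphi\ge0$, $\mathcal L\varphi\ge0$, and $\varphi$ and $D\varphi$ are bounded. To see this, take a radially decreasing cutoff $\chi$, note that
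$$\mathcal L\big(\chi(x/r)\varphi\big)=\chi(x/r)\mathcal L\varphi+O(1/r),$$
and use monotone convergence.

**Lemma 4.** *Suppose $D^2u_R$ is bounded in $L^2_{\rm loc}(\Omega)$ along the chosen sequence. Then $Du_R\to Du_\infty$ in $L^2_{\rm loc}(\Omega)$. If moreover $u_\infty(x,t)=P_0x$ for a constant matrix $P_0$, then $u=u_\infty$.*

*Proof.* The first claim follows by integrating $\eta^2|D(u_R-u_\infty)|^2$ by parts, for a cutoff $\eta$.

By (2), $\Theta$ is nonincreasing. By smoothness, $\Theta(t)\to1$ as $t\to0$. If $u_\infty=P_0x$, dominated convergence gives
$$\int_{-2}^{-1}\Theta(R^2t)\,dt\to1,$$
because a plane through the origin has Gaussian area $1$. Hence $\Theta\equiv1$, and (2) gives $\omega\equiv0$. This says that $u_R$ is independent of $R$, so $u=u_\infty$. ∎

### 2.2. Admissible sets

Differentiating (1) gives
$$\mathcal Lu_k=2g^{ia}g^{jb}\langle u_{ak},u_b\rangle\,u_{ij}. \tag{3}$$
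For $\Phi\in C^2(\mathbb R^{m\times n})$, the chain rule and (3) give
$$\mathcal L\big(\Phi(Du)\big)=\mathcal Q_\Phi(Du,D^2u).$$
Here $\mathcal Q_\Phi(P,Z)$ is a quadratic form in the symmetric $\mathbb R^m$-valued array $Z=(Z_{ij})$, with coefficients continuous in $P$.

Call a compact set $K\subset\mathbb R^{m\times n}$ *admissible* if there is a $C^2$ function $\Phi\ge0$ such that, for all $P\in K$ and all $Z$,
$$\mathcal Q_\Phi(P,Z)\ge0,\quad\text{with equality only if }\ \big(g^{ij}(P)-\delta^{ij}\big)Z_{ij}=0. \tag{4}$$

Write $\mathcal C_r=\{|x|\le r,\ -r^2\le t\le0\}$.

**Proposition 5.** *If $K$ is admissible, there are $\delta_0,C>0$ such that every smooth solution of (1) on $\mathcal C_r$ with $\operatorname{dist}(Du,K)\le\delta_0$ satisfies*
$$|D^2u(0,0)|\le C/r.$$
*In particular, every ancient solution with $\operatorname{dist}(Du,K)\le\delta_0$ is affine and static.*

*Proof.* **Step 1.** We show that an ancient solution with $Du\in K$ and $D^2u$ bounded is affine. Normalize $u(0,0)=0$.

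Formula (2) with $\varphi=\Phi(Du)$ gives $\int_{-\infty}^0\int\mathcal Q_\Phi\,d\nu_t\,dt<\infty$. So for each $s>0$,
$$\int_{-\infty}^{-s}\!\int\mathcal Q_\Phi(Du_R,D^2u_R)\,d\nu^R_t\,dt=\int_{-\infty}^{-sR^2}\!\!\int\mathcal Q_\Phi(Du,D^2u)\,d\nu_t\,dt\longrightarrow0 .$$
Thus $\mathcal Q_\Phi(Du_R,D^2u_R)\to0$ in $L^1_{\rm loc}(\Omega)$.

By (4) and the compactness of $K\times\{|Z|=1\}$, for every $\delta>0$ there is $C_\delta$ such that
$$|(g^{ij}-\delta^{ij})Z_{ij}|^2\le\delta|Z|^2+C_\delta\,\mathcal Q_\Phi(P,Z)\qquad(P\in K).$$
Put $f_R=(\partial_t-\Delta)u_R=(g^{ij}-\delta^{ij})\partial_{ij}u_R$, and fix $\eta\in C_c^\infty(\Omega)$. With norms taken in $L^2(\Omega)$,
$$\|\eta f_R\|^2\le\delta\|\eta D^2u_R\|^2+o(1)\qquad(R\to\infty). \tag{5}$$

Plancherel's theorem gives $\|D^2w\|\le\|(\partial_t-\Delta)w\|$ for compactly supported $w$. Apply this to $w=\eta u_R$ and use the bounds on $u_R$ and $Du_R$:
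$$\|\eta D^2u_R\|\le\|\eta f_R\|+C_\eta .$$
Together with (5) for $\delta=1/4$, this bounds $\|\eta D^2u_R\|$. Since $\delta$ in (5) is arbitrary, it follows that $\|\eta f_R\|\to0$.

Therefore $u_\infty$ solves the heat equation on $\Omega$. Its spatial gradient is a bounded ancient solution of the heat equation, hence constant. So $u_\infty=P_0x$, and Lemma 4 gives $u=u_\infty$.

**Step 2.** Suppose the estimate fails. After scaling, there are solutions $u^{(l)}$ on $\mathcal C_{2l}$ with
$$\operatorname{dist}(Du^{(l)},K)\le1/l,\qquad |D^2u^{(l)}(0,0)|\ge1.$$
Let $\|(x,t)\|=\max(|x|,|t|^{1/2})$, and choose $z_l\in\mathcal C_{2l}$ maximizing $(2l-\|z\|)\,|D^2u^{(l)}(z)|$. Set $a_l=|D^2u^{(l)}(z_l)|$ and $r_l=l-\|z_l\|/2$. Then $a_lr_l\ge l$, and $|D^2u^{(l)}|\le2a_l$ on $z_l+\mathcal C_{r_l}$.

Recentre at $z_l$ and rescale by $a_l$. This gives solutions on $\mathcal C_l$ which vanish at the origin and satisfy $|D^2u|\le2$ and $|D^2u(0,0)|=1$. Their time derivatives are uniformly bounded by (1). By interpolation, $Du$ is uniformly Lipschitz in $x$ and uniformly $\frac12$-Hölder in $t$.

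Each component solves a scalar uniformly parabolic equation with coefficients $g^{ij}(Du)$. Interior Schauder estimates therefore bound all derivatives, up to $t=0$. A subsequence converges smoothly to an ancient solution with $Du\in K$, $|D^2u|\le2$ and $|D^2u(0,0)|=1$. This contradicts Step 1.

For the last assertion, apply the estimate at each point and let $r\to\infty$. ∎

## 3. Functions of the singular values

Adding dummy variables and zero components preserves (1) and only appends zero singular values. So in §§3–4 we take $m=n$.

Let $\phi$ be an odd $C^1$ function. Let $f$ be an even function with $f'(\lambda)=\phi(\lambda)/(1+\lambda^2)$, and set $F(P)=\sum_if(\lambda_i(P))$.

At $P=\operatorname{diag}(\lambda_i)$, the standard formulas for trace functions are $DF[\xi]=\sum_i f'_i\xi_{ii}$ and
$$D^2F[\xi,\xi]=\sum_if''_i\xi_{ii}^2+\frac12\sum_{i<j}\left[\frac{f_i'-f_j'}{\lambda_i-\lambda_j}(\xi_{ij}+\xi_{ji})^2+\frac{f_i'+f_j'}{\lambda_i+\lambda_j}(\xi_{ij}-\xi_{ji})^2\right]. \tag{6}$$
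A subscript $i$ on a function denotes evaluation at $\lambda_i$, and quotients are extended by continuity.

The function $F$ is $C^2$. Indeed, $F$ is a polynomial when $f$ is an even polynomial, and (6) bounds $D^2F$ by $\sup|f''|$. Approximating $f$ locally in $C^2$ by even polynomials gives the claim, together with (6).

We use the notation
$$\tau_i=\lambda_i^2,\qquad c_i=\cos\theta_i,\qquad \psi(\lambda)=\phi(\lambda)/\lambda,$$
and define
$$\alpha_{ij}=(1+\lambda_i\lambda_j)\frac{\phi_i-\phi_j}{\lambda_i-\lambda_j},\qquad \beta_{ij}=(1-\lambda_i\lambda_j)\frac{\phi_i+\phi_j}{\lambda_i+\lambda_j},$$
$$E_{ij}(a,b)=\tfrac12\alpha_{ij}(a+b)^2+\tfrac12\beta_{ij}(a-b)^2 .$$
In particular $\alpha_{ii}=(1+\tau_i)\phi_i'$. The form $E_{ij}(a,b)$ is symmetric in $i,j$ and in $a,b$.

Rotate coordinates so that $Du=\operatorname{diag}(\lambda_i)$ at the point considered. Put $h_{ijk}=c_ic_jc_k\,u^i_{jk}$, which is symmetric in $j,k$. By (3),
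$$\sum_if_i'\,\mathcal Lu^i_i=2\sum_{i,j,k}\phi_i\lambda_jh_{ijk}h_{jik}.$$
To obtain $\mathcal LF$, add $\sum_kc_k^2D^2F[\partial_kDu,\partial_kDu]$. Use $(1+\tau_i)^2f_i''+2\lambda_i\phi_i=\alpha_{ii}$ and
$$\frac{(1+\tau_j)\phi_i\mp(1+\tau_i)\phi_j}{\lambda_i\mp\lambda_j}\pm(\phi_i\lambda_j+\phi_j\lambda_i)=(1\pm\lambda_i\lambda_j)\frac{\phi_i\mp\phi_j}{\lambda_i\mp\lambda_j}.$$
The result is
$$\mathcal LF=\sum_{i,k}\alpha_{ii}h_{iik}^2+\sum_k\sum_{i<j}E_{ij}(h_{ijk},h_{jik}),\qquad c_k\,\partial_kF=\sum_i\phi_ih_{iik}. \tag{7}$$
For $\phi(\lambda)=\lambda$ this is the known formula for $\log v$.

Take $\Phi=e^{NF}$ with a constant $N>0$. Separate the terms of (7) with a repeated index from those with three distinct indices:
$$\frac{\mathcal Q_\Phi}{N\Phi}=\sum_kY_k+\sum_{i<j<k}T_{ijk}.$$
Here, for fixed $k$, with $p_j=h_{jjk}$ and $q_j=h_{kjj}$ (so that $p_k=q_k$),
$$Y_k=\sum_j\alpha_{jj}p_j^2+\sum_{j\ne k}E_{jk}(p_j,q_j)+N\Big(\sum_j\phi_jp_j\Big)^2 .$$
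With $(a,b,d)=(h_{ijk},h_{jik},h_{kij})$,
$$T_{ijk}=E_{ij}(a,b)+E_{ik}(a,d)+E_{jk}(b,d).$$

The $k$-th component of $(\delta^{ij}-g^{ij})u_{ij}$ is $c_k^{-1}\sum_j\tau_jq_j$. Hence a compact set is admissible if, at each of its points,
$$T_{ijk}\ge0,\qquad Y_k\ge0,\qquad\text{and}\qquad Y_k=0\ \Longrightarrow\ \sum_j\tau_jq_j=0. \tag{$*$}$$

We need one more identity. For $\lambda_i\ne\lambda_j$ put $\kappa_{ij}=(\psi_i-\psi_j)/(\tau_i-\tau_j)$. Then
$$\frac{\phi_i\mp\phi_j}{\lambda_i\mp\lambda_j}=\psi_i+\kappa_{ij}(\tau_j\pm\lambda_i\lambda_j),$$
and therefore
$$\begin{aligned}E_{ij}(a,b)={}&\psi_ia^2+\psi_jb^2+2\psi_i\lambda_i\lambda_j\,ab\\&+\kappa_{ij}\big[(1+\tau_j)(\lambda_ja+\lambda_ib)^2+\tau_j(\tau_i-\tau_j)a^2\big].\end{aligned} \tag{8}$$

## 4. Three admissible sets

### 4.1. Condition (I)

**Lemma 6.** *The set $\{\sec\theta_1\sec\theta_2\le3\}$ is admissible.*

*Proof.* Take $\phi=\lambda^3(1+\lambda^2)^{-3/2}=\sin^3\theta$ and $N=1$. Write $s_i=\sin\theta_i$ and $\gamma_i=s_i\sqrt{c_i}$. Then $\psi_i=c_i-c_i^3=\gamma_i^2$ and $\alpha_{ii}=3\gamma_i^2$. Also
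$$\kappa_{ij}=\frac{c_i^2c_j^2\,(c_i^2+c_ic_j+c_j^2-1)}{c_i+c_j}.$$
Substituting in (8) gives
$$E_{ij}=\gamma_i^2a^2+\gamma_j^2b^2+\frac{(c_i^2+c_ic_j+c_j^2-1)(s_j^2a^2+s_i^2b^2)+2(1+c_ic_j)s_is_j\,ab}{c_i+c_j}.$$
By continuity this also holds when $\lambda_i=\lambda_j$. Equivalently,
$$E_{ij}(a,b)=\gamma_i^2a^2+\gamma_j^2b^2+4\gamma_i\gamma_j\,ab+S_{ij}(a,b),$$
where
$$S_{ij}=\tfrac12(\sqrt{c_i}-\sqrt{c_j})^2(s_ja+s_ib)^2+\frac{G_{ij}}{2(c_i+c_j)}(s_ja-s_ib)^2,$$
$$G_{ij}=c_i^2+c_j^2+2\sqrt{c_ic_j}\,(c_i+c_j)-2 .$$
For $i\ne j$, the AM–GM inequality gives $G_{ij}\ge6c_ic_j-2\ge0$. Moreover $G_{ij}=0$ only if $\lambda_i=\lambda_j=\sqrt2$. Hence
$$T_{ijk}\ge2(\gamma_ia+\gamma_jb+\gamma_kd)^2\ge0,$$
$$Y_k=3\gamma_k^2p_k^2+\sum_{j\ne k}\big[(2\gamma_jp_j+\gamma_kq_j)^2+S_{jk}(p_j,q_j)\big]+\Big(\sum_j\phi_jp_j\Big)^2\ge0 .$$

Suppose $Y_k=0$. Then $\lambda_kp_k=0$. Let $J=\{j\ne k:\lambda_j=\lambda_k=\sqrt2\}$.

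If $j\notin J\cup\{k\}$ and $\lambda_j>0$, then $2\gamma_jp_j+\gamma_kq_j=0$ and $s_kp_j=s_jq_j$. These force $p_j=q_j=0$.

The last square now gives $\sum_{j\in J}p_j=0$, and $q_j=-2p_j$ for $j\in J$. Thus $\sum_j\tau_jq_j=0$, and $(*)$ holds. ∎

### 4.2. Estimates common to (II) and (III)

For $\lambda\ge0$ we take
$$\text{(II)}\quad \Lambda=\sqrt3,\quad \psi=\frac{\lambda}{\Lambda+\lambda^2};\qquad\qquad \text{(III)}\quad \Lambda=2,\quad \psi=\Big(\frac{\lambda}{\Lambda+\lambda^2}\Big)^2 .$$
In both cases $\phi=\lambda\psi$ extends to an odd $C^1$ function. Also $\psi$ increases on $[0,\sqrt\Lambda]$, $\psi(\Lambda/\lambda)=\psi(\lambda)$, and $\lambda^2\psi$ increases on $[0,\infty)$.

Let $\lambda_i\ge\lambda_j$ and $\lambda_i\lambda_j\le\Lambda$. The three properties just listed give
$$\psi_i\ge\psi_j,\qquad \psi_i\tau_i\tau_j\le\Lambda^2\psi_j. \tag{9}$$
By (8) and continuity,
$$E_{ij}(a,b)\ge\psi_ia^2+\psi_jb^2+2\psi_i\lambda_i\lambda_j\,ab. \tag{10}$$

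Consider any three indices, relabelled $1,2,3$. To prove $T_{123}\ge0$ we may assume, by continuity, that $\lambda_1>\lambda_2>\lambda_3>0$ and $\lambda_1\lambda_2\le\Lambda$. Put $r=\lambda_3/\lambda_2<1$. Apply (10) to $E_{12}$ and $E_{13}$, minimize over $a$, and use (9). This gives
$$T_{123}\ge\psi_2b^2+\psi_3d^2+E_{23}(b,d)-\tfrac12\Lambda^2\psi_2(b+rd)^2. \tag{11}$$

### 4.3. Condition (II)

**Lemma 7.** *The set $\{\lambda_1\le L,\ \lambda_1\lambda_2\le\sqrt3\}$ is admissible.*

*Proof.* Take $N=1$. For $i\ne j$ put
$$\mu_{ij}=\frac{\phi_i-\phi_j}{\lambda_i-\lambda_j}=\frac{\Lambda(\lambda_i+\lambda_j)}{(\Lambda+\tau_i)(\Lambda+\tau_j)}.$$

*The forms $T$.* In the setting of (11) we have $\tau_3\le\lambda_2\lambda_3$, so
$$\alpha_{23}=\psi_2(1+r)\frac{\Lambda(1+\lambda_2\lambda_3)}{\Lambda+\tau_3}\ge\psi_2(1+r)\ge\psi_2\,\frac{1+3r}2 .$$
The quotient $(\phi_2+\phi_3)/(\lambda_2+\lambda_3)$ lies in $[\psi_2/2,\psi_2]$, and $1-\lambda_2\lambda_3\ge1-\sqrt3\,r$. Hence
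$$\beta_{23}\ge\psi_2\min\Big\{\frac{1-\sqrt3\,r}2,\ 1-\sqrt3\,r\Big\}\ge\psi_2\,\frac{1-3r}2 .$$
So $E_{23}(b,d)\ge\frac12\psi_2(b^2+d^2+6r\,bd)$. Since $\psi_3\ge r\psi_2$, (11) gives
$$T_{123}\ge\tfrac12\psi_2(1-r)(1+3r)\,d^2\ge0 .$$

*The forms $Y_k$.* Let $j\ne k$. If $\lambda_j=0$, then $\alpha_{jj}=0$ and $E_{jk}\ge0$. We claim that $\alpha_{jj}p^2+E_{jk}(p,q)$ is positive definite if $\lambda_j>0$. Put $s=\lambda_j\lambda_k$ and $\tau=\tau_j$.

If $s\le1$, the claim follows from $\alpha_{jj}>0$, $\alpha_{jk}>0$ and $\beta_{jk}\ge0$.

Suppose $1<s\le\Lambda$. Then
$$\frac{\phi_j+\phi_k}{\lambda_j+\lambda_k}=\frac{\Lambda(\tau_j+\tau_k)+2s^2}{(\lambda_j+\lambda_k)(\Lambda+\tau_j)(\Lambda+\tau_k)}\le\mu_{jk}.$$
Therefore
$$E_{jk}(p,q)\ge\mu_{jk}\big[(q+sp)^2-(s^2-1)p^2\big].$$
It remains to show $\alpha_{jj}>(s^2-1)\mu_{jk}$. We have $\alpha_{jj}=2\Lambda\lambda_j(1+\tau)/(\Lambda+\tau)^2$. After substituting $\lambda_k=s/\lambda_j$, the inequality becomes
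$$2(1+\tau)(\Lambda\tau+s^2)>(s^2-1)(\tau+s)(\tau+\Lambda).$$
Compare the coefficients of $\tau^2$, $\tau$ and $1$. For $1<s\le\sqrt3=\Lambda$,
$$2\Lambda>s^2-1,\qquad 2(\Lambda+s^2)>(s^2-1)(\Lambda+s),\qquad 2s^2\ge\Lambda s(s^2-1).$$
This proves the claim.

Finally $\alpha_{kk}\ge0$, with strict inequality if $\lambda_k>0$. So $Y_k\ge0$, and $Y_k=0$ forces $q_j=0$ whenever $\lambda_j>0$. This is $(*)$. ∎

### 4.4. Condition (III)

**Lemma 8.** *The set $\{\lambda_1\le L,\ \tau_1(\tau_2+\dots+\tau_n)\le4\}$ is admissible.*

*Proof.* Take $N=L^2+L^4$. On this set $\lambda_1\lambda_2\le2$, so §4.2 applies.

*The forms $T$.* In the setting of (11) we have $\tau_3<\tau_2\le2$, so
$$\kappa_{23}\,\tau_2(1+\tau_3)=\psi_2\,\frac{4-\tau_2\tau_3}{2+\tau_3}\cdot\frac{1+\tau_3}{2+\tau_3}\ge\psi_2\,\frac{2-\tau_2}2\ge0 .$$
Insert this in (8) and use $(rb+d)^2\ge4r\,bd$. We obtain
$$E_{23}(b,d)\ge\psi_2b^2+\psi_3d^2+4\psi_2r\,bd.$$
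By (11), $T_{123}\ge2(\psi_3-r^2\psi_2)d^2\ge0$.

*The forms $Y_k$.* If $\lambda_i\ge\lambda_j$, then (9) and (10) give
$$E_{ij}(a,b)\ge(\psi_j-\psi_i\tau_i\tau_j)b^2\ge-3\psi_jb^2\ge-3\psi_ib^2.$$
Since $E_{ij}$ is symmetric in its arguments,
$$E_{jk}(p_j,q_j)\ge-3\psi_jp_j^2\qquad\text{for all }j\ne k. \tag{12}$$
For $\lambda_j>0$, direct computation gives
$$\alpha_{jj}=\psi_j\frac{(1+\tau_j)(6-\tau_j)}{2+\tau_j}=3\psi_j+e_j\phi_j^2,\qquad e_j=\frac{4-\tau_j^2}{\tau_j}.$$
Indices with $\lambda_j=0$ contribute nonnegative terms to $Y_k$, and we omit them from the sums below. Put $y_j=\phi_jp_j$.

**Case $\tau_1<2$.** All $e_j$ are positive, and $Y_k\ge\sum_je_jy_j^2$ by (12). So $Y_k\ge0$, and $Y_k=0$ forces all $y_j=0$.

**Case $\tau_1\ge2$.** Put $e=-e_1\in[0,L^2]$, $z=\sum_{j\ge2}y_j$ and $\sigma=y_1+z$. We have $\sum_{j\ge2}\tau_j\le4/\tau_1\le2$.

For distinct $j,k\ge2$ it follows that $\lambda_j\lambda_k\le1$. Since $\phi$ increases on $[0,\sqrt2]$, this gives $E_{jk}\ge0$. Using (12) only for the pairs containing the index $1$, we get
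$$Y_k\ge-ey_1^2+\sum_{j\ge2}e_jy_j^2+N\sigma^2+\begin{cases}3\psi_1p_1^2,&k=1,\\ 3\sum_{j\ge2}\psi_jp_j^2,&k\ge2.\end{cases} \tag{13}$$

We have $\tau_1\psi_1\le1$. Also $\psi\le1/8$, so $\sum_{j\ge2}\tau_j\psi_j\le1$. By Cauchy–Schwarz,
$$\psi_1p_1^2\ge y_1^2,\qquad \sum_{j\ge2}\psi_jp_j^2\ge z^2,\qquad \sum_{j\ge2}e_jy_j^2\ge\Big(4-\frac{16}{\tau_1^2}\Big)\sum_{j\ge2}\frac{y_j^2}{\tau_j}\ge ez^2 .$$
Since $z^2-y_1^2=\sigma(\sigma-2y_1)=\sigma(2z-\sigma)$, (13) gives
$$Y_1\ge3y_1^2-2e\sigma y_1+(N+e)\sigma^2,\qquad Y_k\ge3z^2+2e\sigma z+(N-e)\sigma^2\quad(k\ge2).$$
Both forms are positive definite, because $3(N-e)\ge3L^4>e^2$. So $Y_k\ge0$, and $Y_k=0$ forces $y_1=z=0$.

In that event (13) gives $y_j=0$ for every $j\ge2$ with $\tau_j<2$. At most one index $j\ge2$ has $\tau_j=2$, and for it $y_j=z=0$.

**Conclusion.** In both cases $Y_k=0$ implies $p_j=0$ whenever $\lambda_j>0$. Then (10) gives $0=Y_k\ge\sum_{j\ne k}\psi_jq_j^2$. So $q_j=0$ whenever $\lambda_j>0$, and $(*)$ holds. ∎

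**Remark 9 (the degeneracy is unavoidable).** Let $n\ge3$ and $m\ge2$. Then no $C^2$ function $\Phi$ has $\mathcal Q_\Phi$ positive definite at every point of $\{v\le3\}$.

Suppose one did. By approximating in $C^2$ and averaging over $O(m)\times O(n)$, we may take $\Phi$ to be a polynomial in the functions $\operatorname{tr}\big((P^TP)^l\big)$. Let $\lambda=(\sqrt2,\sqrt2,0,\dots,0)$, so that $v=3$. Let $h_{123}=h_{132}=1$ and $h_{213}=h_{231}=-1$, with all other $h_{ijk}$ zero. For each of these trace functions $F$, (7) gives $\partial_kF=0$ and
$$\mathcal LF=2\beta_{12}+\psi_1+\psi_2=0.$$
By the chain rule $\mathcal Q_\Phi=0$ in this direction, a contradiction.

## 5. Proofs of Theorem 1 and Corollary 2

We first bound the codimension. A similar reduction is used for minimal graphs in [DJX].

The entropy of a submanifold is the supremum of its Gaussian areas over all centres and scales. Colding and Minicozzi [CM] proved that an $n$-dimensional ancient mean curvature flow whose time slices have entropy at most $\mathcal E$ lies in an affine subspace of dimension at most $C_n\mathcal E$.

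An entire graph has entropy at most $\sup v\le(1+L^2)^{n/2}$. So $u$ takes values in an affine subspace of dimension bounded in terms of $n$ and $L$. After adding dummy variables and zero components, we may assume that $Du$ is a square matrix whose size depends only on $n$ and $L$. This reduction is used only to make $\varepsilon$ independent of $m$.

Let $K_\varepsilon$ be the set of such matrices with $\lambda_1\le L$ that satisfy the chosen condition (I), (II) or (III). The set $K_0$ is admissible by Lemma 6, 7 or 8. Let $\delta_0$ be given by Proposition 5. The compact sets $K_\varepsilon$ decrease to $K_0$, so for small $\varepsilon$ they lie within distance $\delta_0$ of $K_0$. Proposition 5 now proves Theorem 1. ∎

For Corollary 2, take $\varepsilon(n)=\min\{1,\varepsilon(n,4)\}$. Hypothesis 1 then implies $\lambda_1\le4$. The other two hypotheses bound $\lambda_1$ by $\sup v$.

Thus the projection $\pi:M\to\mathbb R^n$ satisfies $|d\pi(\xi)|\ge c|\xi|$ for some $c>0$. Since $M$ is complete, $\pi$ is a covering map, hence a diffeomorphism. So $M$ is the graph of an entire map $U$.

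If $M$ is a translator with $V=(a,b)\in\mathbb R^n\times\mathbb R^m$, then
$$u(x,t)=U(x-ta)+tb \tag{14}$$
is an ancient solution with the same singular values, and Theorem 1 applies. For a minimal submanifold use the static flow. For a self-shrinker use the flow $\sqrt{1-t}\,M$. ∎

## 6. Proof of Theorem 3

As in §5, $M$ is the graph of a map $U:\mathbb R^2\to\mathbb R^m$ with $\lambda_1\le L$. Assume $U(0)=0$, define $u$ by (14), and take the blow-down sequence of §2.1.

**The limit is affine in one direction.** By (2) with $\varphi=1$, each $u_R$ satisfies
$$\iint|W|^2\,d\nu^R_t\,dt\le\sup v.$$
Since $u_R$ and $Du_R$ are locally uniformly bounded, $\partial_tu_R$ is bounded in $L^2_{\rm loc}(\Omega)$.

By (14), $\partial_tu_R=R\,(b-Du_R\,a)$. Hence $Du_\infty\,a=b$. As $V\ne0$, this forces $a\ne0$. After rotating $\mathbb R^2$, we may assume that $\partial_2u_\infty$ is constant.

**Second derivatives are bounded in $L^2_{\rm loc}$.** We use the classical Bernstein–Cordes argument. The matrix $G=g^{-1}$ has eigenvalues $\mu_1,\mu_2\in[\mu,1]$, where $\mu=(1+L^2)^{-1}$. Put $\zeta=\operatorname{tr}G/|G|^2\le1/\mu$. In the Hilbert–Schmidt norm,
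$$|I-\zeta G|^2=1-\frac{2\mu_1\mu_2}{\mu_1^2+\mu_2^2}\le1-\mu .$$
So (1) gives
$$|\Delta u_R|\le\sqrt{1-\mu}\,|D^2u_R|+\mu^{-1}|\partial_tu_R|.$$
For $\eta\in C_c^\infty(\Omega)$, Plancherel's theorem gives $\|\eta D^2u_R\|\le\|\eta\Delta u_R\|+C_\eta$. Absorbing the Hessian term shows that $D^2u_R$ is bounded in $L^2_{\rm loc}(\Omega)$.

**The limit is linear.** By Lemma 4, $Du_R\to Du_\infty$ strongly in $L^2_{\rm loc}$. Also $D^2u_R$ and $\partial_tu_R$ converge weakly. Hence $u_\infty$ solves (1) almost everywhere. Since $\partial_2u_\infty$ is constant, the equation reads
$$\partial_tu_\infty=g^{11}\partial_{11}u_\infty .$$

Each component $p$ of $\partial_1u_\infty$ is therefore a bounded function of $(x_1,t)$ with $\partial_1p\in L^2_{\rm loc}$. It is a weak solution of
$$p_t=\partial_1(g^{11}\partial_1p),\qquad \mu\le g^{11}\le1 .$$
The Nash–Moser Hölder estimate [M] gives
$$\operatorname{osc}_{z+\mathcal C_\rho}p\le C(\rho/r)^{\vartheta}\operatorname{osc}_{z+\mathcal C_r}p\qquad(\rho<r),$$
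with $C,\vartheta>0$ depending only on $\mu$. Letting $r\to\infty$ shows that $p$ is constant.

Thus $Du_\infty$ is constant and $\partial_tu_\infty=0$, so $u_\infty=P_0x$. Lemma 4 gives $u=u_\infty$, and $M$ is a plane. ∎

The analogue of Theorem 3 fails for $n\ge5$ and $m\ge3$, by the example in §1. This paper does not decide the cases $n=3,4$.
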